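\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title[A normal form to all orders for symplectic magnetic fields]{A Semiclassical Normal Form to all orders for symplectic magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lh}{\mathcal{L}_{\hbar}}
\newcommand{\Nh}{\mathcal{N}_{\hbar}}
\newcommand{\Hh}{\mathcal{H}_{\hbar}}
\newcommand{\Ph}{\Pi_{\hbar}}
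\newcommand{\Uh}{U_{\hbar}}
\newcommand{\Ld}{\mathsf{L}^2}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We construct a normal form for a semiclassical magnetic Schr\"odinger operator in dimension $2n$, at all energies of order $\hbar$ for which the magnetic field is symplectic on the classically allowed region. It is a matrix-valued Toeplitz operator, and it gives the eigenvalues modulo $\OO(\hbar^\infty)$ without any non-resonance, spectral gap or Morse condition. We deduce complete expansions of the first eigenvalues at a well, quantitative Weyl estimates at every energy, and the optimal Weyl remainder $\OO(\hbar^{1-n})$ outside a closed set of energies of Hausdorff dimension zero. An example shows that scalar normal forms cannot reach this accuracy.
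\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In a non-degenerate magnetic field, a charged particle of small energy performs fast cyclotron rotations around a slowly drifting centre. One therefore expects the spectrum of the magnetic Schr\"odinger operator
$$\Lh=(i\hbar\dd+A)^*(i\hbar\dd+A)$$
at energies of order $\hbar$ to be that of an effective operator in half as many variables. In dimension two this was established by Raymond--V\~u Ng\d{o}c \cite{RV} and Helffer--Kordyukov \cite{HK}. In dimension $2n$, Morin \cite{Mo} constructed a Birkhoff normal form near a non-degenerate minimum of the magnetic intensity, assuming that the cyclotron frequencies at this point are distinct. It is a direct sum of scalar operators. It gives the eigenvalues near the bottom of the well up to $\OO(\hbar^{r/2-\epsilon})$, where $r\geq3$ is finite and at most the order of the first resonance between the frequencies. An error $\OO(\hbar^\infty)$ is obtained in \cite{Mo} only when there is no resonance at all, and in an energy window that shrinks with $\hbar$.

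Several results are known without non-resonance conditions. On a closed symplectic manifold with non-degenerate wells, Kordyukov \cite{Ko1} computed the first eigenvalues modulo $\OO(\hbar^{5/2})$, and to all orders when the corresponding eigenvalue of a model operator is simple. Kordyukov \cite{Ko2} and Charles \cite{Ch1,Ch2} studied clusters of eigenvalues, which are governed by Toeplitz operators when the union of all the Landau levels over the manifold has gaps. The leading term of the counting function goes back to Demailly \cite{De} and Colin de Verdi\`ere \cite{CdV}. Ivrii \cite{Iv} obtained local canonical forms containing resonant terms, and sharp Weyl remainders under microhyperbolicity hypotheses.\\

In this paper we prove that a normal form exists to all orders, on the whole classically allowed region, whatever the resonances and the crossings of Landau levels. We then use it to estimate the remainder in the Weyl law with no hypothesis on the Landau levels.

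\subsection{The operator}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $d=2n$, possibly with boundary. Let $A$ be a smooth real $1$-form and $B=\dd A$. The operator $\Lh$ is defined by the form $q_\hbar(u)=\int_M|(i\hbar\dd+A)u|^2\dd q_g$ with Dirichlet conditions. Its min-max values are $\lambda_1(\hbar)\leq\lambda_2(\hbar)\leq\dots$, and $N(\Lh,\lambda)$ is the number of those that are at most $\lambda$. The endomorphism $\B$ given by $B=g(\B\,\cdot,\cdot)$ has eigenvalues $\pm i\beta_j$, with $0\leq\beta_1\leq\dots\leq\beta_n$. The magnetic intensity and the Landau levels are
$$b=\sum_{j=1}^n\beta_j,\qquad b^{[m]}=\sum_{j=1}^n(2m_j+1)\beta_j,\quad m\in\N^n.$$

\subsection{Assumptions}

Our first assumption is the one used in \cite{Mo} to control $\Lh$ at infinity. It holds when $M$ is compact, and on $\R^d$ when $|\nabla\B|\leq C(1+|\B|)$; see \cite{HM} and \cite[Appendix]{Mo}.

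\begin{assumption}\label{A1}
There is $C_0>0$ such that, for small $\hbar$ and all $u$ in the form domain,
$$(1+C_0\hbar^{1/4})\,q_\hbar(u)\geq\hbar\int_M(b-C_0\hbar^{1/4})|u|^2\dd q_g.$$
\end{assumption}

\begin{assumption}\label{A2}
We are given $\tilde b>0$ such that $K=\{b\leq\tilde b\}$ is a compact subset of $M\setminus\partial M$, and $B$ is non-degenerate at each point of $K$.
\end{assumption}

These two assumptions are in force throughout. Under the hypotheses of \cite{Mo}, the second one holds for $\tilde b$ close to $\min b$. If $B$ is symplectic and $\partial M=\emptyset$, it holds for every $\tilde b$ below the lower limit of $b$ at infinity.

Let $\Omega\subset M\setminus\partial M$ be an open neighborhood of $K$ on which $B$ is symplectic, with Liouville measure $\mu=|B^n|/n!$. We fix arbitrary numbers $b_1<b_2<\tilde b$, and a smooth non-decreasing function $\tau$ such that
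$$\tau(\lambda)=\lambda\ \text{ near }(-\infty,b_1],\qquad\tau=b_2\ \text{ on }[b_2,+\infty).$$

\subsection{Landau levels and Toeplitz operators}

The numbers $b^{[m]}(q)$ are the eigenvalues of a harmonic oscillator $\hh_q$. Fix $m_0$ such that $b^{[m]}\geq\tilde b$ on $K$ whenever $|m|>m_0$. The eigenfunctions with $|m|\leq m_0$ form a smooth Hermitian vector bundle $F$ over $\Omega$, graded by the parity of $|m|$. On $F$, $\hh$ is a smooth Hermitian endomorphism, even where the $b^{[m]}$ are not smooth.

An \emph{admissible splitting} is an orthogonal decomposition $F=F_1\oplus\dots\oplus F_s$ into graded subbundles preserved by $\hh$, such that at no point two different blocks have a common eigenvalue smaller than $\tilde b$. The trivial splitting $s=1$ is always admissible. To each $F_i$ we attach, in section \ref{sToeplitz}, a finite rank orthogonal projection of $\Ld(\Omega,F_i)$, whose kernel near $K$ is of Bergman type. We denote by $\Ph$ the direct sum of these projections and by $\Hh$ its range.

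A \emph{Darboux ball} is a subset of $\Omega$, open and diffeomorphic to a ball, which carries Darboux coordinates for $B$. We denote by $p^w$ the $\hbar$-Weyl quantization of a symbol $p$, and by $S(1)$ the class of symbols that are bounded with all their derivatives \cite{DS,Zw}. Finally, $X\equiv Y$ means $\Vert X-Y\Vert=\OO(\hbar^\infty)$.

\subsection{Main results}

\begin{theorem}[Semiclassical normal form]\label{TNF}
For every admissible splitting, there are uniformly bounded operators $\Uh:\Hh\to\Ld(M)$ and a Hermitian section $\sigma_\hbar\sim\sum_{j\geq0}\hbar^{j/2}\sigma_j$ of $\bigoplus_i\End F_i$ such that, with $\Nh=\Ph\sigma_\hbar\Ph$ acting on $\Hh$:
\begin{enumerate}
\item[(i)] $\sigma_0=\tau(\hh)$, $\sigma_j$ has parity $(-1)^j$ for the grading, and $\sigma_\hbar=b_2$ outside $K$;
\item[(ii)] $\tau(\hbar^{-1}\Lh)\,\Uh\equiv\Uh\,\Nh$;
\item[(iii)] $(\Uh^*\Uh-1)(\Nh-b_2)\equiv0$ and $(\Uh\Uh^*-1)(\tau(\hbar^{-1}\Lh)-b_2)\equiv0$.
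\end{enumerate}
If $\Omega$ is a Darboux ball, we can replace $\Hh$ by $\Ld(\R^n,\C^\ell)$, where $\ell$ is the rank of $F$, and $\Nh$ by $p_\hbar^w$, where $p_\hbar$ has the same properties as $\sigma_\hbar$.
\end{theorem}

\begin{theorem}\label{TEV}
Let $\nu_1(\hbar)\leq\nu_2(\hbar)\leq\dots$ be the eigenvalues of $\Nh$ below $b_2$, followed by the constant value $b_2$ if they are finitely many. Then
$$\lambda_j(\hbar)=\hbar\,\nu_j(\hbar)+\OO(\hbar^\infty),$$
uniformly in $j$ such that $\lambda_j(\hbar)\leq\hbar b_1$ or $\nu_j(\hbar)\leq b_1$.
\end{theorem}

On a block of rank one the odd terms vanish by (i), so the symbol is scalar and has an expansion in integer powers of $\hbar$. This happens in two useful cases.
\begin{itemize}
\item If $b+2\beta_1\geq\tilde b$ on $K$, we can take $m_0=0$. This covers a fixed energy window above any symplectic well, whatever the frequencies.
\item If the $\beta_j$ are distinct on $\Omega$ and no two Landau levels meet below $\tilde b$, we can split $F$ into lines. We then get a diagonal normal form as in \cite{Mo}, valid to all orders even in the presence of resonances.
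\end{itemize}

\begin{corollary}[Expansion of the first eigenvalues]\label{CW}
Assume that $b$ has a unique minimum $b_0<\tilde b$, and that it is non-degenerate. There is $c_0\in\R$ such that, for every $j$,
$$\lambda_j(\hbar)\sim\hbar b_0+\hbar^2(E_j+c_0)+\sum_{k\geq5}c_{j,k}\hbar^{k/2},$$
where $\hbar E_j$ is the $j$-th eigenvalue of the Weyl quantization of the quadratic Taylor term of $b$ at its minimum, in Darboux coordinates. If $E_j$ is simple, only integer powers of $\hbar$ occur.
\end{corollary}

We turn to the counting function. For $E<\tilde b$ put
$$v(E)=\sum_{m\in\N^n}\mu\big(\{q\in K:b^{[m]}(q)\leq E\}\big).$$
The Weyl law of \cite{De,CdV,Mo} states that $(2\pi\hbar)^nN(\Lh,\hbar E)$ tends to $v(E)$ at the continuity points of $v$.

\begin{theorem}[Weyl estimates at every energy]\label{TW1}
There is $C>0$ such that, for small $\hbar$ and all $E\leq b_1$,
$$v(E-C\hbar^{1/2})-C\hbar^{1/2}\leq(2\pi\hbar)^nN(\Lh,\hbar E)\leq v(E+C\hbar^{1/2})+C\hbar^{1/2}.$$
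\end{theorem}

We call $E<\tilde b$ \emph{regular} if, at each $q\in K$, there is a direction along which every level with $b^{[m]}(q)=E$ has a positive one-sided derivative. Otherwise $E$ is \emph{critical}.

\begin{theorem}[Sharp Weyl estimates]\label{TW2}
The critical energies form a closed subset of $(-\infty,\tilde b)$ of Hausdorff dimension zero, which is discrete if $g$ and $B$ are real-analytic. Locally uniformly on its complement,
$$N(\Lh,\hbar E)=(2\pi\hbar)^{-n}v(E)+\OO(\hbar^{1-n}).$$
\end{theorem}

Regularity is a microhyperbolicity condition, and the estimate at a regular energy is of the type proved by Ivrii \cite{Iv}. The main point of Theorem \ref{TW2} is that this condition holds automatically at almost every energy, however the Landau levels cross. Our last result shows that the statements above are sharp in three respects.

\begin{theorem}[Optimality]\label{TOPT}
\leavevmode
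\begin{enumerate}
\item[(a)] For every $n$ there are an example and a regular energy for which the remainder in Theorem \ref{TW2} is not $o(\hbar^{1-n})$.
\item[(b)] There is an example with $d=4$, $\beta_2=2\beta_1$ and $b_1>7$, in which $v$ jumps at $7$, but $\Lh$ has only $o(\hbar^{-2})$ eigenvalues at distance at most $\frac12\hbar^{3/2}$ from $7\hbar$. Thus the shift of $E$ in Theorem \ref{TW1} cannot be replaced by $o(\hbar^{1/2})$.
\item[(c)] In the same example, no direct sum of scalar Toeplitz operators with symbols $\tau(b^{[m]})+\OO(\hbar)$ satisfies Theorem \ref{TEV} with an error $o(\hbar^{3/2})$.
\end{enumerate}
\end{theorem}

Hence, in our range of energies, scalar normal forms can fail exactly at the order $\hbar^{r/2}$, $r=3$, at which the construction of \cite{Mo} stops. We do not claim that the additive term $C\hbar^{1/2}$ in Theorem \ref{TW1} is optimal.

The proofs of Theorems \ref{TNF}--\ref{TW2} use $A$ only through local gauges and parallel transport. They therefore apply also to the Bochner Laplacian on the $k$-th power of a line bundle, with $\hbar=1/k$.

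\subsection{Organization and strategy}

Instead of removing non-resonant monomials, we work with functions of $\Lh$, so that no small divisor appears. In section 2 we set up a calculus whose symbols are operators in the cyclotron variables. It is a variant of the algebra of \cite{Ch1,Ch2}. In section 3 we show that it contains the functions of $\hbar^{-1}\Lh$. In section 4 we construct a formal projector of finite rank which contains all the states of low energy. It does not have to commute with $\Lh$ at higher energies, and this is why no spectral gap is needed. In section 5 we quantize this construction and prove Theorems \ref{TNF} and \ref{TEV} and Corollary \ref{CW}. Sections 6, 7 and 8 contain the proofs of Theorems \ref{TW1}, \ref{TW2} and \ref{TOPT}. Two lemmas on pseudodifferential systems are proved in the Appendix.

\section{\textbf{A calculus adapted to the magnetic field}}

From now on $\hbar$ is small, $\eps=\hbar^{1/2}$ and $P=\hbar^{-1}\Lh$.

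\subsection{Twisted convolution}

For $q\in\Omega$, let $\mathcal S_q$ be the Schwartz space of $T_qM$, with the operations
$$(a\star a')(\xi)=\int e^{\frac i2B_q(\eta,\xi)}a(\xi-\eta)a'(\eta)\,\dd\mu_q(\eta),\qquad a^*(\xi)=\overline{a(-\xi)}.$$
The Weyl transform identifies $\mathcal S_q$ with the algebra of operators on $\Ld(\R^n)$ whose kernel is a Schwartz function \cite[Chapter 1]{Fo}. The trace of $a$ is $(2\pi)^na(0)$, and the map $a(\xi)\mapsto a(-\xi)$ becomes conjugation by the reflection of $\R^n$. The operators
$$\mathsf D_j=-i\partial_{\xi_j}-\tfrac12B_q(\xi,\partial_j)$$
commute with right multiplications, and $[\mathsf D_j,\mathsf D_k]=iB_{jk}(q)$. Hence $\sum g^{jk}(q)\mathsf D_j\mathsf D_k$ is the left multiplication by a harmonic oscillator $\hh_q$, whose eigenvalues are the $b^{[m]}(q)$. In Darboux coordinates the identification does not depend on $q$, and $\hh_q$ is a smooth family of oscillators.

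Let $\pi_q\in\mathcal S_q$ be the projection on the eigenfunctions with $|m|\leq m_0$. It is the spectral projection on $[0,2m_0+n]$ of the oscillator associated with the smooth metric $g(|\B|\cdot,\cdot)$, all of whose frequencies are $1$. So $\pi_q(\xi)$ is a fixed Schwartz function of the norm of $\xi$ for this metric, and it is smooth in $q$.

Choose a smooth almost complex structure $J$ compatible with $B$. Then $\pi^0_q(\xi)=(2\pi)^{-n}e^{-B_q(\xi,J\xi)/4}$ is a rank one projection $|\phi_0\rangle\langle\phi_0|$. We define
$$F_q=\pi_q\star\mathcal S_q\star\pi_q^0=\{|\phi\rangle\langle\phi_0|:\phi\in\operatorname{Ran}\pi_q\}.$$
This is a smooth Hermitian bundle, graded by parity, on which $\hh$ acts by left multiplication. Let $\jj(q,\xi):F_q\to\C$ be the evaluation at $\xi$. In an orthonormal basis, $\jj$ is the row with entries $|\phi_k\rangle\langle\phi_0|$. Therefore
\begin{equation}\label{eTaut}
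\jj\star\jj^*=\pi,\qquad\jj^*\star\jj=\pi^0\,\mathrm{Id}_F,\qquad\jj^*\star f(\hh)\pi\star\jj=\pi^0f(\hh)|_F.
\end{equation}
Given an admissible splitting, we put $\jj_i=\jj|_{F_i}$ and $\pi_i=\jj_i\star\jj_i^*$. A splitting is equivalent to the decomposition $\pi=\sum\pi_i$, so this notion does not depend on $J$.

\subsection{Formal series and their quantization}

We regard the elements of $\Ld(M)$ as half-densities, and we take kernels over $\Omega$ with respect to $\mu$. Let $G,G'$ be graded Hermitian bundles over $\Omega$, with grading involutions $\iota$. The trivial bundle $\C$ is even. A \emph{symbol} is a smooth map $a(q,\xi)\in\mathrm{Hom}(G_q,G'_q)$ which is Schwartz in $\xi\in T_qM$, as are its derivatives, locally uniformly in $q$. It has parity $\pm1$ if $\iota\,a(q,-\xi)\,\iota=\pm a(q,\xi)$. For instance $\pi$, $\pi^0$ and $\jj$ are even.

We denote by $\mathcal E(G,G')$ the space of formal series $\sum_{j\geq0}\eps^ja_j$ in which $a_j$ is a symbol of parity $(-1)^j$, and we put $\mathcal E=\mathcal E(\C,\C)$. Supports always refer to the variable $q$. A \emph{multiplier} is a series $\sum\eps^j\sigma_j$ of bundle maps in which $\sigma_j$ has parity $(-1)^j$.

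Fix unitary connections that preserve the gradings. For a compactly supported symbol, $\Op(a)$ is the operator with kernel
\begin{equation}\label{eOp}
\hbar^{-n}\,\vartheta(x,y)\,e^{\frac i\hbar\int_y^xA}\;\mathsf t(x,y)\,a\big(y,\eps^{-1}\exp_y^{-1}x\big).
\end{equation}
Here $\vartheta$ is a properly supported cutoff near the diagonal of $\Omega^2$. The integral and the parallel transport $\mathsf t$ are taken along the short geodesic. A compactly supported series is quantized through a Borel sum.

\begin{lemma}\label{LCalc}
Formal series have a product and an adjoint, and they can be multiplied on both sides by $P$ and by multipliers, with the following properties.
\begin{enumerate}
\item[(i)] These operations are local in $q$. On the terms of lowest order they reduce to $\star$, to $*$, and to multiplication by $\hh$ and by $\sigma_0$.
\item[(ii)] For compactly supported series, $\Op$ turns them into the corresponding operations on operators, with errors $\OO(\hbar^\infty)$ in Hilbert--Schmidt norm. If the series are truncated modulo $\eps^k$, the error in operator norm is bounded by $\eps^k$ times finitely many seminorms of the coefficients.
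\item[(iii)] $\Vert\Op(a)\Vert=\OO(1)$ and $\Vert\Op(a)\Vert_{\HS}=\OO(\hbar^{-n/2})$. If $\Op(a)\equiv0$, then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel \eqref{eOp} is $\OO(\hbar^\infty)$ away from the diagonal, so we may work in a Darboux ball, with graded unitary frames. After a gauge transformation, $A_x=\frac12B(x,\cdot)$. By Stokes' formula, the integral of $A$ along the geodesic differs from its integral $\frac12B(y,x)$ along the segment by a smooth function which is $\OO(|x-y|^3)$. Put $x=y+\eps\xi$ and expand in $\eps$. The kernel becomes
\begin{equation}\label{eLoc}
\hbar^{-n}e^{\frac i{2\hbar}B(y,x)}\,\tilde a\big(y,\eps^{-1}(x-y)\big),\qquad\tilde a\sim\sum\eps^j\tilde a_j.
\end{equation}
Here $\tilde a_j-a_j$ is obtained from the $a_k$, $k<j$, by differential operators in $\xi$ with polynomial coefficients. The correspondence $a\mapsto\tilde a$ is triangular, hence invertible.

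In the same coordinates,
\begin{equation}\label{eP}
P=\sum D_jg^{jk}(x)D_k+\hbar V(x),\qquad D_j=\eps^{-1}(-i\hbar\partial_j-A_j),
\end{equation}
where $V$ is smooth and comes from the half-density factor. Direct substitution in \eqref{eLoc} gives the following expressions for the product, the adjoint, and the left actions of a multiplier and of $P$:
\begin{gather*}
\int e^{\frac i2B(\eta,\xi)}\,\tilde a(y+\eps\eta,\xi-\eta)\,\tilde a'(y,\eta)\,\dd\eta,\qquad\tilde a(y+\eps\xi,-\xi)^*,\\
\sigma(y+\eps\xi)\,\tilde a(y,\xi),\qquad\Big(\sum\mathsf D_jg^{jk}(y+\eps\xi)\mathsf D_k+\eps^2V(y+\eps\xi)\Big)\tilde a(y,\xi).
\end{gather*}
The right actions follow by taking adjoints. Taylor's formula in $\eps$ gives (i) and (ii), since the polynomial growth of the remainders is absorbed by the Schwartz decay. All these formulas, and the passage from $a$ to $\tilde a$, are compatible with the substitution $(\xi,\eta,\eps)\mapsto(-\xi,-\eta,-\eps)$. So they preserve the parity condition.

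The bounds in (iii) follow from Schur's test and from integrating the square of the kernel. Finally, suppose that $a$ begins with $\eps^ka_k$, and apply $\Op(a)$ to the function $\eps^{-n}e^{\frac i{2\hbar}B(y_0,x)}\phi((x-y_0)/\eps)$, with $\phi\in\mathcal C_0^\infty$. We get a function of the same form, with $\phi$ replaced by $\eps^ka_k(y_0)\star\phi+\OO(\eps^{k+1})$. Thus $\Op(a)\equiv0$ forces $a_k=0$.
\end{proof}

By (iii), these operations are associative and do not depend on the chart. By locality, they are defined for series without compact support. We write the product by juxtaposition.

\subsection{Toeplitz operators}\label{sToeplitz}

The formula in the next lemma is Fedosov's \cite{Fed}.

\begin{lemma}\label{LProj}
Let $p\in\mathcal E(G,G)$ be self-adjoint, with $p_0\star p_0=p_0$. Then
$$e=\tfrac12+(p-\tfrac12)\big(1+4(p^2-p)\big)^{-1/2}$$
is a self-adjoint idempotent of $\mathcal E(G,G)$, and $e_0=p_0$. If $pa=\delta a$ with $\delta\in\{0,1\}$, then $ea=\delta a$.
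\end{lemma}

\begin{proof}
The power series converges formally because $p^2-p=\OO(\eps)$. The identity $(p-\frac12)^2=\frac14(1+4(p^2-p))$ gives $(e-\frac12)^2=\frac14$. Moreover $e-p$ is a multiple of $p^2-p$.
\end{proof}

A \emph{vacuum projector} on $G$ is a self-adjoint idempotent $\Pi\in\mathcal E(G,G)$ with $\Pi_0=\pi^0\mathrm{Id}_G$. It exists by Lemma \ref{LProj}. Choose $\chi\in\mathcal C_0^\infty(\Omega)$ real and equal to $1$ near $K$. Let $S$ be the self-adjoint part of $\Op(\Pi\chi)$, and put
$$\Ph=\mathbf 1_{(1/2,+\infty)}(S).$$
Its rank is at most $4\Vert S\Vert^2_{\HS}=\OO(\hbar^{-n})$. Since $|\mathbf 1_{t>1/2}-t|\leq2|t^2-t|$, Lemma \ref{LCalc} gives
\begin{equation}\label{ePi}
\Vert(\Ph-\Op(\Pi\chi))\chi'\Vert_{\HS}=\OO(\hbar^\infty)\quad\text{if $\chi=1$ near $\supp\chi'$.}
\end{equation}
For $F=\bigoplus F_i$ we do this on each block, and $\Pi=\bigoplus\Pi^{(i)}$.

\begin{lemma}\label{LToep}
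If $a=\Pi a\Pi$, there is a unique multiplier $\sigma$ such that $a=\Pi\sigma\Pi$. We have $a_0=\pi^0\sigma_0$ and $\supp\sigma\subset\supp a$. If $a$ is self-adjoint, $\sigma$ is Hermitian.
\end{lemma}

\begin{proof}
If $a$ begins with $\eps^ka_k$, then $a_k=\pi^0\star a_k\star\pi^0$. As $\pi^0$ has rank one, $a_k=\pi^0\sigma_k$ with $\sigma_k(q)=(2\pi)^na_k(q,0)$, and $\sigma_k$ has parity $(-1)^k$. Subtract $\eps^k\Pi\sigma_k\Pi$ and iterate. The last assertion follows from uniqueness.
\end{proof}

\section{\textbf{Functions of the operator}}

Let $\mathcal F$ be the set of smooth functions on $\R$ that vanish on $[b',+\infty)$ for some $b'<\tilde b$. We prove that $f(P)$ belongs to our calculus when $f\in\mathcal F$. On manifolds of bounded geometry, related kernel expansions were obtained in \cite{Ko3}. We begin by filling the well, in the spirit of \cite[Chapter 9]{DS}.

\begin{lemma}\label{LFill}
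There is a bounded self-adjoint operator $Q\equiv\Op(\mathsf q)$, with $\mathsf q\in\mathcal E$ compactly supported, such that $P+Q\geq\tilde b-C\hbar^{1/4}$. For $b'<\tilde b$, the projection $\mathbf 1_{[0,b']}(P)$ has rank $\OO(\hbar^{-n})$.
\end{lemma}

\begin{proof}
Take a finite partition $\chi_0^2+\sum_{\alpha\geq1}\chi_\alpha^2=1$, where $\chi_0=0$ on $K$ and each other $\chi_\alpha$ is compactly supported in a Darboux ball. In such a ball, let $L_\alpha=\sum D_j^2$ be the Landau Hamiltonian of $\R^{2n}$. By \eqref{eP}, $P\geq cL_\alpha-C\hbar$ on functions supported in $\supp\chi_\alpha$. The projection $G_\alpha=\mathbf 1_{[0,\tilde b/c]}(L_\alpha)$ has a kernel of the form \eqref{eLoc}, with an even Schwartz function $\tilde a$ that does not depend on $y$ or $\eps$. Moreover $cL_\alpha+\tilde bG_\alpha\geq\tilde b$.

Put $Q=\tilde b\sum_{\alpha\geq1}\chi_\alpha G_\alpha\chi_\alpha$. The IMS formula gives
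$$\langle Pu,u\rangle\geq\sum_{\alpha\geq0}\langle P\chi_\alpha u,\chi_\alpha u\rangle-C\hbar\Vert u\Vert^2.$$
We apply Assumption \ref{A1} to the term $\alpha=0$, and obtain the lower bound. On the range of $\mathbf 1_{[0,b']}(P)$ we then have $\langle Qu,u\rangle\geq c'\Vert u\Vert^2$. So the dimension of this range is at most $c'^{-2}\Vert Q\Vert^2_{\HS}=\OO(\hbar^{-n})$.
\end{proof}

Let $z$ vary in a bounded subset of $\C\setminus\R$. We say that a family of operators $T(z)$ is \emph{tempered} if there are series $a(z)\in\mathcal E$, continuous in $z$ and supported in a fixed compact set, with two properties. Each seminorm of each $a_j(z)$ is bounded by a power of $|\im z|^{-1}$, and for every $k$ there is $M_k$ such that
$$\Big\Vert T(z)-\sum_{j<k}\eps^j\Op(a_j(z))\Big\Vert\leq C_k\eps^k|\im z|^{-M_k}.$$
By Lemma \ref{LCalc}, the adjoint of a tempered family is tempered.

\begin{lemma}\label{LRes}
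If $T(z)$ is tempered, so are $(P-z)^{-1}T(z)$ and $(P+Q-z)^{-1}T(z)$.
\end{lemma}

\begin{proof}
We treat $P+Q$; the other case is the same with $\mathsf q=0$. Work in a Darboux ball, and let $\Vert\cdot\Vert_k$ be the graph norm of the $k$-th power of the standard oscillator. The operator $\hh_q+\mathsf q_0(q)$ is self-adjoint, and
$$\Vert\phi\Vert_{k+1}\leq C_k\big(\Vert(\hh_q+\mathsf q_0(q)-z)\phi\Vert_k+\Vert\phi\Vert_k\big).$$
By induction on $k$, its resolvent acts on $\mathcal S(\R^n)$ with bounds that are polynomial in $|\im z|^{-1}$. By the resolvent identity, so do the derivatives of the resolvent with respect to $q$. The resolvent also preserves parity.

We can therefore solve $(P+\mathsf q-z)r(z)=a(z)$ order by order, starting with $r_0=(\hh+\mathsf q_0-z)^{-1}a_0$. The coefficients have polynomial bounds, and $\supp r\subset\supp a$. Truncate $r$, apply Lemma \ref{LCalc}(ii), and use $\Vert(P+Q-z)^{-1}\Vert\leq|\im z|^{-1}$.
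\end{proof}

For $f\in\mathcal C_0^\infty(\R)$ with almost analytic extension $\tilde f$, the Helffer--Sj\"ostrand formula \cite{DS} reads $f(P)=\frac1\pi\int\bar\partial\tilde f(z)(P-z)^{-1}L(\dd z)$. With Lemma \ref{LRes}, it gives for compactly supported $a\in\mathcal E$
\begin{equation}\label{eLeft}
f(P)\Op(a)\equiv\Op(a'),\qquad a'_0=f(\hh)a_0.
\end{equation}
The series $a'$ depends only on $f$, on $a$, and on $(g,A)$ near $\supp a$. This step does not use Assumption \ref{A1} or the compactness of $K$.

\begin{proposition}\label{PFunc}
For $f\in\mathcal F$ there is a unique $[f]\in\mathcal E$ such that $f(P)\equiv\Op([f])$. We have $[f]_0=f(\hh)$, $[ff']=[f][f']$ and $[\bar f]=[f]^*$. If $f$ vanishes near the spectrum of $\hh_q$, then $[f]$ vanishes near $q$. In particular $\supp[f]\subset K$.
\end{proposition}

\begin{proof}
Since $P\geq0$, we may assume that $f$ has compact support. By Lemma \ref{LFill}, $f(P+Q)=0$ for small $\hbar$. Hence
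$$f(P)=f(P)-f(P+Q)=\frac1\pi\int\bar\partial\tilde f(z)\,(P-z)^{-1}Q(P+Q-z)^{-1}L(\dd z).$$
The family $Q(P+Q-z)^{-1}$ is the adjoint of $(P+Q-\bar z)^{-1}Q$. Two applications of Lemma \ref{LRes} thus show that $(P-z)^{-1}Q(P+Q-z)^{-1}$ is tempered, and integration gives $[f]$. Uniqueness and the algebraic properties follow from Lemma \ref{LCalc}(iii). The leading term follows from \eqref{eLeft}.

Suppose that $f$ vanishes near the spectrum of $\hh_q$. Choose $f'\in\mathcal F$ with the same property and with $f'f=f$. Then $[f']_0=0$ on a neighborhood of $q$. On this neighborhood, $[f]=[f']^k[f]=\OO(\eps^k)$ for every $k$.
\end{proof}

\begin{lemma}\label{LSplit}
Given an admissible splitting, we can write $[f]=\sum_i[f]^{(i)}$ for all $f\in\mathcal F$, in such a way that
$$[f]^{(i)}_0=f(\hh)\pi_i,\qquad[f]^{(i)}[f']^{(k)}=\delta_{ik}[ff']^{(i)},\qquad[\bar f]^{(i)}=([f]^{(i)})^*.$$
\end{lemma}

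\begin{proof}
Fix $q_1\in\Omega$. Among the eigenvalues of $\hh_{q_1}$ smaller than $\tilde b$, let $\theta_i$ be a smooth real function equal to $1$ near those that belong to $F_i$, and to $0$ near the others. It exists by admissibility. By continuity of the eigenvalues, $\theta_i$ has the same property at all points near $q_1$, for the eigenvalues in $\supp f$. We put $[f]^{(i)}=[\theta_if]$ near $q_1$. By the vanishing statement of Proposition \ref{PFunc}, this does not depend on the choice of $\theta_i$. So the local definitions glue, and the same statement gives the identities.
\end{proof}

\section{\textbf{The Formal Normal Form}}

\begin{theorem}\label{TFormal}
Let $\Omega'\subset\Omega$ be open. Over $\Omega'$, take an admissible splitting and vacuum projectors $\Pi^{(i)}$ on the blocks, with sum $\Pi$. There is $u\in\mathcal E(F,\C)$ over $\Omega'$, with $u_0=\jj$ and $u\Pi=u$, such that for every $f\in\mathcal F$ vanishing on $[b_2,+\infty)$:
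$$uu^*[f]=[f]=[f]uu^*,\qquad u^*[f]u=\Pi\sigma^f\Pi.$$
Here $\sigma^f$ is a block-diagonal multiplier supported in $K$, Hermitian if $f$ is real, and $\sigma_0^f=f(\hh)|_F$. If $s=1$, we also have $u^*u=\Pi$.
\end{theorem}

\begin{proof}
Choose a real $\theta\in\mathcal F$ equal to $1$ on $(-\infty,b_2]$, and put $\Theta=[\theta]$ and $\Theta_i=[\theta]^{(i)}$. Let $\hat\pi_i\in\mathcal E$ be any self-adjoint series with leading term $\pi_i$. Define
$$p_i=\Theta_i(2-\Theta)+(1-\Theta)\hat\pi_i(1-\Theta).$$
This series is self-adjoint, because $\Theta_i$ commutes with $\Theta$. Since $\pi_i$ commutes with $\hh$, its leading term is
$$\big(\theta(2-\theta)+(1-\theta)^2\big)(\hh)\,\pi_i=\pi_i.$$
Since $\theta f=f$, Lemma \ref{LSplit} gives $(1-\Theta)[f]^{(k)}=0$, and then $p_i[f]^{(k)}=\delta_{ik}[f]^{(k)}$. Lemma \ref{LProj} provides self-adjoint idempotents $e_i$, with leading term $\pi_i$, such that
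\begin{equation}\label{eE}
e_i[f]^{(k)}=\delta_{ik}[f]^{(k)}=[f]^{(k)}e_i.
\end{equation}

Next we identify $e_i$ with $\Pi^{(i)}$. Put $u'_i=e_i\,\jj_i\,\Pi^{(i)}$. By \eqref{eTaut}, $u_i'^*u'_i=\Pi^{(i)}+r_i$, where $r_i=\Pi^{(i)}r_i\Pi^{(i)}=\OO(\eps)$. The series $u_i=u'_i(1+r_i)^{-1/2}$ then satisfies
$$u_i^*u_i=\Pi^{(i)},\qquad e_iu_i=u_i=u_i\Pi^{(i)}.$$
It follows that $e_i-u_iu_i^*$ is an idempotent. Its leading term is $\pi_i-\jj_i\star\jj_i^*=0$, so it is zero.

Let $u$ be the row $(u_1,\dots,u_s)$. By \eqref{eE}, $uu^*[f]=\sum e_i[f]=[f]$, and likewise $[f]uu^*=[f]$. Also
$$u_k^*[f]u_i=u_k^*e_k[f]e_iu_i=\delta_{ik}\,u_i^*[f]^{(i)}u_i.$$
We apply Lemma \ref{LToep} to each diagonal block, and compute the leading term with \eqref{eTaut}.
\end{proof}

\section{\textbf{The Semiclassical Normal Form}}

Throughout this section, $\phi=\tau-b_2\in\mathcal F$.

\subsection{Proof of Theorem \ref{TNF}}\label{sNF}

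Apply Theorem \ref{TFormal} with $\Omega'=\Omega$, and put $\mathsf n=u^*[\phi]u=\Pi\sigma^\phi\Pi$. Then
\begin{equation}\label{eFormal}
[\phi]u=u\,\mathsf n,\qquad u^*u\,\mathsf n=\mathsf n,\qquad uu^*[\phi]=[\phi].
\end{equation}
Let $\sigma_\hbar-b_2$ be a Hermitian, block-diagonal Borel sum of $\sigma^\phi$, supported in $K$. This gives (i), and \eqref{ePi} gives $(\Nh-b_2)\Ph\equiv\Op(\mathsf n)$.

Let $\Uh$ be the restriction of $\Op(u\chi)$ to $\Hh$, where $\chi$ is the cutoff of section \ref{sToeplitz}. The three identities \eqref{eFormal} involve only series supported in $K$. Near $K$, the operators $\Op(u\chi)$ and $\Ph$ are given by the series $u$ and $\Pi$, and $u\Pi=u$. By Lemma \ref{LCalc} and Proposition \ref{PFunc}, these identities become (ii) and (iii).

Now let $\Omega'$ be a Darboux ball, identified with an open subset of $T^*\R^n$. Take for $J$ the standard complex structure, and trivialize $F$ compatibly with its metric, its grading and its splitting. The Gaussian wave packet transform is an isometry $\mathcal B$ from $\Ld(\R^n,\C^\ell)$ to $\Ld(\R^{2n},\C^\ell)$. The kernel of $\mathcal B\mathcal B^*$ is \eqref{eLoc} with $\tilde a=\pi^0\mathrm{Id}$, and $\mathcal B^*\sigma\mathcal B=(e^{\hbar\Delta/4}\sigma)^w$; see \cite{Fo}. So the series of $\mathcal B\mathcal B^*$ is a vacuum projector $\Pi$, and for compactly supported multipliers
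\begin{equation}\label{eWick}
\Op(\Pi\sigma\Pi)\equiv\mathcal B\,\hat\sigma^w\mathcal B^*,\qquad\hat\sigma\sim\sum_k\frac{(\hbar\Delta/4)^k}{k!}\sigma.
\end{equation}
The map $\sigma\mapsto\hat\sigma$ is a bijection of formal multipliers. It preserves supports, leading terms, parities and blocks. When $\Omega'=\Omega$, we repeat the proof above with $\mathcal B\mathcal B^*$ in place of $\Ph$, and we conjugate by $\mathcal B$. This gives the last assertion. \qed

\subsection{Proof of Theorem \ref{TEV}}

Put $X=\phi(P)$ and $Y=\Nh-b_2$, and fix $c>0$. Suppose that the $j$-th eigenvalue $y_j$ of $Y$ is at most $-c$. Every $\psi$ in the span of the first $j$ eigenvectors can be written $Y\psi'$ with $\Vert\psi'\Vert\leq\Vert\psi\Vert/c$. By Theorem \ref{TNF}, uniformly in $j$,
$$\Vert\Uh\psi\Vert^2=(1+\OO(\hbar^\infty))\Vert\psi\Vert^2,\qquad\langle X\Uh\psi,\Uh\psi\rangle=\langle Y\psi,\psi\rangle+\OO(\hbar^\infty)\Vert\psi\Vert^2.$$
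By the min-max principle, the $j$-th eigenvalue $x_j$ of $X$ satisfies $x_j\leq y_j+\OO(\hbar^\infty)$. The same argument with $\Uh^*$ gives $y_j\leq x_j+\OO(\hbar^\infty)$ when $x_j\leq-c$. Taking $c<b_2-b_1$, we get $\tau(\lambda_j/\hbar)=\nu_j+\OO(\hbar^\infty)$ in the stated range. We conclude because $\tau$ is non-decreasing and is the identity near $(-\infty,b_1]$. \qed

\subsection{Proof of Corollary \ref{CW}}

Lower $\tilde b$ until $K$ lies in a Darboux ball $\Omega$ on which $b+2\beta_1\geq\tilde b$, and take $b_1>b_0$ and $m_0=0$. Then $\Nh=p_\hbar^w$, where $p_\hbar\sim\tau(b)+\hbar p_2+\hbar^2p_4+\dots$ is scalar and real.

We use the following result of \cite{CV}, which extends \cite{HS}. Consider a real symbol in $S(1)$ with an expansion in integer powers of $\hbar$. Assume that its leading term has a unique and non-degenerate minimum $b_0$, smaller than its lower limit at infinity. Then the $j$-th eigenvalue has a complete expansion in powers of $\hbar^{1/2}$. It begins with $b_0+\hbar(E_j+c_0)$, where $c_0$ is the value of the subprincipal symbol at the minimum. With Theorem \ref{TEV}, this gives the expansion.

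After rescaling by $\eps$ at the minimum, $\hbar^{-1}(\Nh-b_0)$ has a formal expansion $\sum\eps^kH_k$, where $H_0$ is a harmonic oscillator and $H_k$ has parity $(-1)^k$. If $E_j$ is simple, its Rayleigh--Schr\"odinger series is unique, and is therefore even in $\eps$. This series comes with quasimodes of any order, and $\nu_j$ is the only eigenvalue equal to $b_0+\hbar(E_j+c_0)+o(\hbar)$. So it is the expansion of $\nu_j$. \qed

\subsection{Local models}

We record a local version of the normal form, with $s=1$. A matrix symbol in $S(1)$ is called \emph{graded} if it is Hermitian and has an expansion $\sum\eps^jp_j$ in $S(1)$, with $p_j$ of parity $(-1)^j$.

\begin{lemma}\label{LLocal}
Let $\Omega''$ be a relatively compact open subset of a Darboux ball $\Omega'$. There are uniformly bounded operators $W:\Ld(\R^n,\C^\ell)\to\Ld(M)$ and a graded symbol $p$, with $p_0=\tau(\hh)$ on $\Omega''$, such that for every real $\chi\in\mathcal C_0^\infty(\Omega'')$
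$$W^*W\chi^w\equiv\chi^w,\qquad\tau(P)W\chi^w\equiv Wp^w\chi^w.$$
Moreover, if $f\in\mathcal F$ is real and vanishes on $[b_2,+\infty)$, then $f(P)\chi f(P)\equiv Wa^wW^*$, where $a$ is graded, $\supp a\subset\supp\chi$ and $a_0=\chi f(\hh)^2$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{TFormal} on $\Omega'$, with the projector of \eqref{eWick}. Take $\chi_0\in\mathcal C_0^\infty(\Omega')$ real and equal to $1$ near $\overline{\Omega''}$. Put $W=\Op(u\chi_0)\mathcal B$ and $p\sim b_2+\chi_0\hat\sigma^\phi$. By \eqref{eWick}, $\mathcal B\chi^w\equiv\Op(\Pi\sigma\Pi)\mathcal B$ for a multiplier $\sigma$ supported in $\supp\chi$. So the first two relations follow from $u^*u=\Pi$ and $[\phi]u=u\,\Pi\sigma^\phi\Pi$. For the last one, $c=[f]\chi[f]$ satisfies $c=u(u^*cu)u^*$, and we apply Lemma \ref{LToep} and \eqref{eWick} to $u^*cu$.
\end{proof}

We shall take traces in such relations. This is allowed by the following remark. Suppose that $D\equiv0$, and that $D$ is the sum of an operator of rank $\OO(\hbar^{-n})$ and of an operator with trace norm $\OO(\hbar^\infty)$. Then $D$ has trace norm $\OO(\hbar^\infty)$. The operator $f(P)$ has such a decomposition by Lemma \ref{LFill}. So has $a^w$ for compactly supported $a$, as one sees by inserting a spectral projection of the harmonic oscillator. The same then holds for finite sums of their products with bounded operators.

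In particular, $\tr(f(P)\chi f(P))=\tr a^w+\OO(\hbar^\infty)$ in Lemma \ref{LLocal}. The term $a_1$ is odd, hence traceless. By a partition of unity, for $f$ as in the lemma and every smooth bounded function $\chi$ on $M$,
\begin{equation}\label{eTrace}
\tr\big(f(P)\chi f(P)\big)=(2\pi\hbar)^{-n}\Big(\int\chi\tr f(\hh)^2\,\dd\mu+\OO(\hbar)\Big).
\end{equation}

\section{\textbf{Weyl estimates at every energy}}

We prove Theorem \ref{TW1}. Since $b_1<\tilde b$ is arbitrary, Theorem \ref{TEV} reduces it to the following claim, with $s=1$. There is $L>0$ such that, for $\delta=L\eps$ and $E+\delta\leq b_1$,
\begin{equation}\label{eGoal}
(2\pi\hbar)^nN(\Nh,E)\leq v(E+\delta)+C\eps,\qquad(2\pi\hbar)^nN(\Nh,E+\delta)\geq v(E)-C\eps.
\end{equation}

Fix a smooth non-increasing function $\gamma_0$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. Put $\gamma(\lambda)=\gamma_0((\lambda-E)/\delta)$ and $G=\gamma(\hh)=\gamma(\sigma_0)$. This is a smooth section of $\End F$ supported in $K$. Fix also a smooth function $\psi$ with values in $[0,1]$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,+\infty)$.

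\subsection{Reduction to a trace}

The commutator of $\sigma_0$ and $\Pi$ has no leading term. By \eqref{ePi}, $\Vert\sigma_0\Ph-\Nh\Ph\Vert\leq C\eps$, and so
$$\Vert e^{it\sigma_0}\Ph-e^{it\Nh}\Ph\Vert\leq C\eps|t|.$$
The Fourier transform of $\gamma'$ has $\mathsf L^1$ norm $\OO(1/\delta)$. Hence $\Vert\Ph G\Ph-\gamma(\Nh)\Vert\leq C/L$ on $\Hh$. We fix $L$ so that this is at most $\frac14$. The min-max principle gives
\begin{equation}\label{eSand}
N(\Nh,E)\leq\tr\psi(\Ph G\Ph)\leq N(\Nh,E+\delta).
\end{equation}
On the other hand,
\begin{equation}\label{eSand2}
v(E)\leq\int\tr\psi(G)\,\dd\mu\leq v(E+\delta).
\end{equation}

We compare these two quantities with the inequality of Laptev and Safarov \cite{LS}:
\begin{equation}\label{eLS}
\big|\tr\Ph\psi(G)\Ph-\tr\psi(\Ph G\Ph)\big|\leq\tfrac12\Vert\psi''\Vert_\infty\,\Vert[\Ph,G]\Vert_{\HS}^2.
\end{equation}
To check it, let $e\in\Hh$ be a unit eigenvector of $\Ph G\Ph$ with eigenvalue $t$. Taylor's formula gives $|\langle\psi(G)e,e\rangle-\psi(t)|\leq\frac12\Vert\psi''\Vert_\infty\Vert(G-t)e\Vert^2$, and $(G-t)e=[G,\Ph]e$. Then sum over an eigenbasis.

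\subsection{Estimate of the trace}

Put $S_0=\Op(\pi^0\chi\,\mathrm{Id})$. By \eqref{ePi} and Lemma \ref{LCalc}, if we multiply $\Ph-S_0$ on either side by a bounded section supported in $K$, the Hilbert--Schmidt norm of the product is $\OO(\eps\hbar^{-n/2})$. Since $\int|\pi^0_q|^2\dd\mu_q=(2\pi)^{-n}$, formula \eqref{eOp} gives
\begin{equation}\label{eDiag}
\tr\Ph\psi(G)\Ph=\Vert\Ph\psi(G)^{1/2}\Vert^2_{\HS}=(2\pi\hbar)^{-n}\Big(\int\tr\psi(G)\,\dd\mu+\OO(\eps)\Big).
\end{equation}
At $x=\exp_y(\eps\xi)$, the kernel of $[S_0,G]$ is bounded by
$$C\hbar^{-n}|\pi^0_y(\xi)|\,\big|\mathsf t(x,y)G(y)-G(x)\mathsf t(x,y)\big|\leq C\hbar^{-n}\eps|\xi|\,|\pi_y^0(\xi)|\int_0^1|\nabla G|(\exp_y(t\eps\xi))\,\dd t.$$
Therefore
\begin{equation}\label{eComm}
\Vert[\Ph,G]\Vert_{\HS}^2\leq C\hbar^{-n}\eps^2\Big(1+\int|\nabla G|^2\dd\mu\Big).
\end{equation}

The pointwise bound $|\nabla G|\leq C/\delta$ is not sufficient here, and we use the monotonicity of $\gamma$. In an eigenbasis of $\hh$ at a point, with eigenvalues $\Lambda_k$,
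$$(\nabla_XG)_{kl}=\frac{\gamma(\Lambda_k)-\gamma(\Lambda_l)}{\Lambda_k-\Lambda_l}\,(\nabla_X\hh)_{kl},$$
where the quotient means $\gamma'(\Lambda_k)$ if $\Lambda_k=\Lambda_l$. All these quotients lie in $[-C/\delta,0]$. Thus $|\nabla G|^2\leq-C\delta^{-1}\langle\nabla G,\nabla\hh\rangle$, and an integration by parts gives
$$\int|\nabla G|^2\dd\mu\leq-\frac C\delta\int\langle G,\nabla^*\nabla\hh\rangle\,\dd\mu\leq\frac{C'}\delta.$$
So \eqref{eComm} is $\OO(\eps\hbar^{-n})$, uniformly in $E$. Together with \eqref{eSand}--\eqref{eDiag}, this proves \eqref{eGoal}. \qed

\section{\textbf{Sharp Weyl estimates}}

In this section we prove Theorem \ref{TW2}.

\subsection{Critical energies}

Write $\hh$ as a Hermitian matrix, in a local unitary frame of $F$. By first order perturbation theory, the one-sided derivatives in the direction $X$ of the levels that equal $E$ at $q$ are the eigenvalues of the compression of $\partial_X\hh$ to $\ker(\hh_q-E)$. So $E$ is critical if and only if, at some point $q$, this kernel is non-zero and no such compression is positive definite.

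The compressions form a real vector space. By the Hahn--Banach theorem, this space misses the open cone of positive definite matrices if and only if it is orthogonal to a non-zero matrix $\rho\geq0$. Writing $\rho=YY^*$, we see that $E$ is critical if and only if there are a point $q$ and an $\ell\times\ell$ matrix $Y$ such that
$$\tr Y^*Y=1,\qquad\hh_qY=EY,\qquad\tr(Y^*\partial_X\hh\,Y)=0\quad\text{for all }X\in T_qM.$$
These are exactly the equations for a critical point, with critical value $E$, of the \emph{smooth} function
$$\Phi(q,Y)=\tr(Y^*\hh_qY)$$
on the product of the chart with the sphere $\{\tr Y^*Y=1\}$.

The critical points with $\Phi<\tilde b$ lie over the compact set $K$. So the critical energies form a closed subset of $(-\infty,\tilde b)$. This set has Hausdorff dimension zero, by Sard's theorem for $\mathcal C^\infty$ functions \cite[3.4.3]{Fe}.

The argument applies to any smooth Hermitian matrix with the same eigenvalues as $\hh$. One such matrix is obtained as follows. For the complex structure $\B|\B|^{-1}$, the endomorphism $|\B|$ of $TM$ is Hermitian, with eigenvalues $\beta_j$. Extend it as a derivation to the symmetric powers of degree at most $m_0$, multiply by $2$, and add $b$. If $g$ and $B$ are analytic, this matrix is analytic in suitable frames. An analytic function takes only finitely many values on a compact set of critical points \cite{SS}. This proves the first part of the theorem.

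\subsection{Comparison with a microhyperbolic model}

Let $E_0$ be regular. We may assume that $E_0<b_1$.

\begin{proposition}\label{PModel}
Each $q_1\in K$ has a neighborhood $O$ with the following property. There are a graded symbol $\tilde p$, with $\tilde p_0=\tau(\hh)$ on $O$, and a constant vector field $\partial$ such that
\begin{equation}\label{eMH}
\partial\tilde p_0+C(\tilde p_0-E_0)^2\geq c>0\quad\text{on }\R^{2n}.
\end{equation}
Let $\chi\in\mathcal C_0^\infty(O)$ and $f\in\mathcal F$ be real, with $f=0$ on $[b_1,+\infty)$, and let $a$ be given by Lemma \ref{LLocal}. Then there is $t_0>0$ such that, uniformly for $|t|\leq t_0$,
\begin{equation}\label{eWave}
\tr\big(e^{itP/\hbar}f(P)\chi f(P)\big)=\tr\big(e^{it\tilde p^w/\hbar}a^w\big)+\OO(\hbar^\infty).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{LLocal} near $q_1$. Choose linear coordinates $w=(w_1,w')$ centred at $q_1$, not necessarily symplectic, such that $\partial=\partial_{w_1}$ is a direction given by the regularity of $E_0$. Then $\partial p_0(0)$ is positive definite on $\ker(p_0(0)-E_0)$, which may be zero. Hence $\partial p_0+C(p_0-E_0)^2$ is positive definite at $0$ for large $C$, and therefore near $0$. The eigenvalues of $p_0(w)$ that equal $E_0$ at $0$ are of the form $E_0+\alpha_kw_1+\OO(|w'|+|w|^2)$, with $\alpha_k>0$. So, for small $\delta$, the matrix $p_0(w)-E_0$ is invertible when $\delta\leq|w_1|\leq2\delta$ and $|w'|\leq\delta^2$.

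Let $\kappa_1$ be smooth, odd, non-decreasing and constant near $+\infty$, with $\kappa_1(t)=t$ for $|t|\leq\delta$ and $|\kappa_1|\leq2\delta$. Let $\kappa'$ be a smooth compactly supported map of $\R^{2n-1}$, equal to the identity near $0$, with $|\kappa'|\leq\delta^2$. Put
$$\tilde p(w)=p(\kappa_1(w_1),\kappa'(w')).$$
For $|w_1|\leq\delta$, \eqref{eMH} follows from the positivity near $0$. For $|w_1|\geq\delta$, the matrix $\tilde p_0-E_0$ is uniformly invertible, so \eqref{eMH} holds after increasing $C$. Let $O\subset\Omega''$ be a neighborhood of $0$ on which $\tilde p=p$.

Take $\chi_1\in\mathcal C_0^\infty(O)$ real and equal to $1$ near $\supp\chi$. By Lemma \ref{LSpeed}, $e^{it\tilde p^w/\hbar}a^w\equiv\chi_1^we^{it\tilde p^w/\hbar}a^w$ for $|t|\leq t_0$. By Lemma \ref{LLocal}, $(\tau(P)W-W\tilde p^w)\chi_1^w\equiv0$. Duhamel's formula then gives
$$e^{it\tau(P)/\hbar}f(P)\chi f(P)\equiv e^{it\tau(P)/\hbar}Wa^wW^*\equiv We^{it\tilde p^w/\hbar}a^wW^*.$$
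Finally $\tau(P)=P$ on the range of $f(P)$, and $a^wW^*W\equiv a^w$. We take traces, using the remark after Lemma \ref{LLocal}.
\end{proof}

\subsection{The Tauberian argument}

Choose $f$ as in Proposition \ref{PModel}, equal to $1$ near $(-\infty,E_0]$. Choose finitely many $\chi_\alpha$ as in the proposition, with $\sum\chi_\alpha=1$ near $K$, and let $\tilde p_\alpha$, $a_\alpha$ be the corresponding symbols. Define two measures on $\R$ by
$$\varrho(k)=\tr\,(f^2k)(P),\qquad\tilde\varrho(k)=\sum_\alpha\tr\big(a_\alpha^w\,k(\tilde p_\alpha^w)\big).$$
The first is positive, and both have total variation $\OO(\hbar^{-n})$. At the level of leading symbols,
$$\sum_\alpha\int\tr\big(a_{\alpha,0}\,k(\tilde p_{\alpha,0})\big)\dd\mu=\int f^2k\,\dd v.$$
By Lemma \ref{LDens}, there is an interval $I=(E_0-4\delta,E_0+4\delta)$ on which $f=1$, the measure $\dd v$ has a bounded density $v'$, and $\tilde\varrho$ has the density $(2\pi\hbar)^{-n}(v'+\OO(\hbar))$.

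Let $\omega\geq0$ be an even Schwartz function of integral $1$, positive on $[-1,1]$, whose Fourier transform is supported in $[-t_0,t_0]$. Put $\omega_\hbar=\hbar^{-1}\omega(\cdot/\hbar)$. By \eqref{eWave}, uniformly on $\R$,
\begin{equation}\label{eConv}
\omega_\hbar*\varrho=\omega_\hbar*\tilde\varrho+\OO(\hbar^\infty).
\end{equation}
The right-hand side is $\OO(\hbar^{-n})$ for $|\lambda-E_0|\leq3\delta$. Since $\varrho$ is positive, we get for such $\lambda$
\begin{equation}\label{eCluster}
\varrho([\lambda-\hbar,\lambda+\hbar])=\OO(\hbar^{1-n}).
\end{equation}
The same bound holds for $|\tilde\varrho|$.

Let $f_1$ be smooth and real, equal to $1$ on $(-\infty,E_0-2\delta]$ and to $0$ on $[E_0-\delta,+\infty)$. For $|E-E_0|\leq\delta$, put $k=\mathbf 1_{(-\infty,E]}-f_1^2$. It is supported in $I$, and it is a step function plus a Lipschitz function. Hence
$$|k-k*\omega_\hbar|(\lambda)\leq C\hbar+C\big(1+|\lambda-E|/\hbar\big)^{-2}.$$
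By \eqref{eCluster}, the integral of the right-hand side against $\varrho$ or $|\tilde\varrho|$ is $\OO(\hbar^{1-n})$. With \eqref{eConv}, this gives
$$\varrho(k)=\tilde\varrho(k)+\OO(\hbar^{1-n})=(2\pi\hbar)^{-n}\int k\,\dd v+\OO(\hbar^{1-n}).$$
Finally $N(P,E)=\tr f_1(P)^2+\varrho(k)$, and the first term is given by \eqref{eTrace}. This completes the proof of Theorem \ref{TW2}. \qed

\section{\textbf{Optimality}}

We prove Theorem \ref{TOPT}. In both examples $M$ is a closed ball, so Assumption \ref{A1} holds.

\subsection{A unitarily invariant well}

Let $M$ be the unit ball of $\C^n$, with the Euclidean metric. With $r=|z|$ and $z_j=x_j+iy_j$, put
$$A=\tfrac12(1+r^2)\sum_j(x_j\dd y_j-y_j\dd x_j).$$
The frequencies are $1+2r^2$, and $1+r^2$ with multiplicity $n-1$. So $b=n+(n+1)r^2$. Take $\tilde b=n+\frac32$ and $E=n+1$. This energy is regular: only $b$ reaches it, and $\dd b\neq0$ there.

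Consider the functions $Y(z)\phi(r)$, where $Y$ is a holomorphic homogeneous polynomial of degree $k$. Their span reduces $\Lh$. On it, $\Lh$ is the sum of $d_k=\binom{k+n-1}{n-1}$ copies of the operator
$$-\hbar^2\partial_r^2+\Big(\frac sr-\frac{r(1+r^2)}2\Big)^2+\frac{2\hbar s(n-1)+\hbar^2((n-1)^2-\frac14)}{r^2},\qquad s=\hbar k,$$
on $(0,1)$. Let $e_k(\hbar)$ be its lowest eigenvalue. For fixed $s\in(0,1)$, define $r_s$ by $r_s^2(1+r_s^2)=2s$. The harmonic approximation at $r_s$ shows that, for $\hbar=s/k$ and $k\to\infty$,
$$\hbar^{-1}e_k(\hbar)\longrightarrow(1+2r_s^2)+\frac{2s(n-1)}{r_s^2}=b(r_s).$$
Choose $s_1<s_2$ with $b(r_{s_1})<E<b(r_{s_2})$. For large $k$ there is a largest $\hbar_k\in[s_1/k,s_2/k]$ such that $e_k(\hbar_k)\leq E\hbar_k$, and $\hbar_k<s_2/k$.

On the reducing subspace and on its orthogonal complement, the eigenvalues are continuous in $\hbar$. Therefore
$$\limsup_{\hbar\downarrow\hbar_k}N(\Lh,\hbar E)\leq N(\mathcal L_{\hbar_k},\hbar_kE)-d_k,\qquad d_k\geq c\,\hbar_k^{1-n}.$$
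The function $(2\pi\hbar)^{-n}v(E)$ is continuous in $\hbar$, so the remainder is not $o(\hbar^{1-n})$. This proves (a).

\subsection{A resonance of order three}

The role of such resonances in the classical dynamics is discussed in \cite{Iv}. On $\R^4$, take
$$g^\sharp=\dd x^2+\dd y^2+(\dd z-x\,\dd y)^2+\dd t^2,\qquad A=x\,\dd z-\tfrac12x^2\dd y+2y\,\dd t.$$
Then $B=\dd x\wedge(\dd z-x\,\dd y)+2\,\dd y\wedge\dd t$. The frequencies are $1$ and $2$, and the Landau levels are $3+2m_1+4m_2$. With $D=-i\partial$, the magnetic Laplacian is
$$\hbar P^\sharp=(\hbar D_x)^2+(\hbar D_y+x\hbar D_z-\tfrac12x^2)^2+(\hbar D_z-x)^2+(\hbar D_t-2y)^2.$$
Take the Fourier transform in $(z,t)$. After translations in $x$ and $y$ and a gauge transformation, every fibre becomes $\hbar^2D_x^2+x^2+(\hbar D_y-\frac12x^2)^2+4y^2$. A Fourier transform in $y$ turns this into the Schr\"odinger operator
$$\hbar^2(D_x^2+4D_\eta^2)+x^2+(\eta-\tfrac12x^2)^2.$$
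Its potential is confining and has a unique, non-degenerate minimum. After rescaling and dividing by $\hbar$, it reads
$$D_x^2+x^2+4D_\eta^2+\eta^2-\eps x^2\eta+\tfrac14\eps^2x^4.$$
At $\eps=0$ the eigenvalue $7$ is double, with $m=(2,0)$ and $m=(0,1)$. On its eigenspace, the matrix of $x^2\eta$ has zero diagonal, and off-diagonal entries of modulus $1/\sqrt2$. By the harmonic approximation \cite{HS},
\begin{equation}\label{eFermi}
\text{the spectrum of $P^\sharp$ in $[6,8]$ consists of two points }\ 7\pm\eps/\sqrt2+\OO(\hbar).
\end{equation}

Now let $M$ be the closed Euclidean ball of radius $2$, and $O$ the open unit ball. We keep $A$ and put $g=g^\sharp/\zeta$. Here $\zeta$ is smooth and radial, equal to $1$ on $O$, strictly increasing in the radius outside $O$, and equal to $4$ on $\partial M$. The Landau levels are $(3+2m_1+4m_2)\zeta$. Assumption \ref{A2} holds with $\tilde b=9$, and we take $b_1=8$. The function $v$ jumps by $2\mu(O)$ at $7$, and the sets $\{b^{[m]}=7\}\setminus O$ have measure zero.

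Let $f\in\mathcal C_0^\infty((6,8))$ be equal to $1$ near $7$, and let $\chi\in\mathcal C_0^\infty(O)$, both with values in $[0,1]$. Put $k_\hbar(\lambda)=((\lambda-7)^2-\hbar/2)f(\lambda)$. By \eqref{eFermi}, $\Vert k_\hbar(P^\sharp)\Vert=\OO(\eps^3)$. We have $f(P)\chi\equiv\Op(a)$, with $a$ supported in $O$, where the two operators coincide. By \eqref{eLeft}, $k_\hbar(P)\Op(a)\equiv k_\hbar(P^\sharp)\Op(a)$. Hence
$$\Vert\chi f(P)k_\hbar(P)\Vert=\OO(\eps^3).$$
If $|\lambda-7|\leq\eps/2$, then $|k_\hbar(\lambda)|\geq\hbar/4$. So each normalized eigenfunction $\psi$ of $P$ with an eigenvalue in this interval satisfies $\Vert\chi\psi\Vert=\OO(\eps)$. By \eqref{eTrace}, the number $n_\hbar$ of these eigenvalues satisfies
$$(1-\OO(\hbar))\,n_\hbar\leq\tr\big(f(P)(1-\chi^2)f(P)\big)=(2\pi\hbar)^{-2}\Big(\int(1-\chi^2)\tr f(\hh)^2\dd\mu+\OO(\hbar)\Big).$$
The integral tends to $0$ as $\chi$ increases to $\mathbf 1_O$ and $f$ decreases to $\mathbf 1_{\{7\}}$. Thus $n_\hbar=o(\hbar^{-2})$. If Theorem \ref{TW1} held with a shift $o(\eps)$, its values at $E=7\pm\eps/2$ would give $(2\pi\hbar)^2n_\hbar\geq2\mu(O)-o(1)$. This proves (b).

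For (c), let $T=\Ph\sigma\Ph$ be a scalar Toeplitz operator with real symbol $\sigma=7+\OO(\hbar)$ on $O$, and put $Y=\Ph\chi\Ph$ with $\chi\neq0$. We have $0\leq Y\leq1$, its rank is $\OO(\hbar^{-2})$, and its trace is at least $c\hbar^{-2}$. So $Y$ has at least $c'\hbar^{-2}$ eigenvalues larger than some $c'>0$. By \eqref{ePi}, $\Vert(T-7)Y\Vert=\OO(\hbar)$. Hence $\Vert(T-7)\psi\Vert\leq C\hbar\Vert\psi\Vert$ on the span of the corresponding eigenvectors, and $T$ has at least $c'\hbar^{-2}$ eigenvalues in $[7-C\hbar,7+C\hbar]$. By (b), these cannot be matched with eigenvalues of $P$ within $o(\eps)$. \qed

\appendix

\section{}

The first lemma is the classical finite speed of propagation for systems.

\begin{lemma}\label{LSpeed}
Let $p,a\in S(1)$ be matrix symbols, with $p$ Hermitian and $a$ supported in a fixed compact set. Let $\chi_1\in\mathcal C_0^\infty$ be equal to $1$ near this set. There is $t_0>0$ such that $(1-\chi_1)^we^{itp^w/\hbar}a^w\equiv0$, uniformly for $|t|\leq t_0$.
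\end{lemma}

\begin{proof}
Choose a real scalar $\varphi\in S(1)$, equal to $0$ near $\supp a$ and to $1$ near $\supp(1-\chi_1)$. The $k$-fold commutator of $\varphi^w$ with $p^w$ has norm at most $C_k\hbar^k$. Put $\gamma=M\log(1/\hbar)$, so that $e^{\pm\gamma\varphi^w}$ is bounded by a power of $\hbar^{-1}$. Taylor's formula in $\gamma$, at an order that depends on $M$, gives for small $\hbar$
$$\Vert e^{\gamma\varphi^w}p^we^{-\gamma\varphi^w}-p^w\Vert\leq2C_1\gamma\hbar.$$
Hence $\Vert e^{\gamma\varphi^w}e^{itp^w/\hbar}e^{-\gamma\varphi^w}\Vert\leq e^{2C_1\gamma|t|}$. From $\varphi^wa^w\equiv0$ we get $e^{\gamma\varphi^w}a^w\equiv a^w$. In the same way, $(1-\chi_1)^we^{-\gamma\varphi^w}\equiv e^{-\gamma}(1-\chi_1)^w$. For $|t|\leq1/(4C_1)$, the operator in the statement is therefore $\OO(\hbar^{M/2})$, and $M$ is arbitrary.
\end{proof}

The second lemma is close to the trace formulas for microhyperbolic systems in \cite{DS,ADF}. We give a proof because our symbols contain a term of order $\hbar^{1/2}$. It follows the multiple commutator method of Jensen, Mourre and Perry \cite{JMP}.

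\begin{lemma}\label{LDens}
Let $p$ and $a$ be graded symbols, with $a$ supported in a fixed compact set. Assume that $\partial p_0+C(p_0-E)^2\geq c>0$ on $\R^{2n}$, for a constant vector field $\partial$. Then, on a fixed open interval containing $E$, the measures
$$k\mapsto(2\pi\hbar)^n\tr\big(a^wk(p^w)\big),\qquad k\mapsto\int\tr\big(a_0\,k(p_0)\big)\dd w$$
have bounded densities, whose difference is $\OO(\hbar)$ in $\mathsf L^\infty$.
\end{lemma}

\begin{proof}
Let $L$ be a large integer. Below, the constants may depend on $L$, but the exponent $M$ depends only on $n$. For any symbol $y$, put
$$y_\theta=\sum_{k=0}^L\frac{(-i\theta)^k}{k!}\partial^ky.$$
We consider $0<\theta\leq\theta_0$, $\im z>0$ and $|z-E|\leq\delta$, with $\theta_0$ and $\delta$ small.

\emph{Resolvent bound.} By G\aa rding's inequality, $(\partial p)^w+C(p^w-E)^2\geq c/2$. For a unit vector $\psi$, put $s=\Vert(p_\theta^w-z)\psi\Vert$. Then $\Vert(p^w-E)\psi\Vert\leq s+\delta+C'\theta$, and
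$$s\geq-\im\langle(p_\theta^w-z)\psi,\psi\rangle\geq\theta\Big(\frac c2-C(s+\delta+C'\theta)^2-C'\theta\Big).$$
So either $s\geq\theta$ or $s\geq c\theta/4$. The adjoint satisfies the same bound. Thus $R=(p_\theta^w-z)^{-1}$ exists, and $\Vert R\Vert=\OO(\theta^{-1})$. The same argument bounds the matrices $r=(p_\theta-z)^{-1}$ and $r_0=((p_0)_\theta-z)^{-1}$ by $\OO(\theta^{-1})$.

\emph{Traces.} We have $\partial^\alpha r=\OO(\theta^{-1-|\alpha|})$. The composition formula and the Calder\'on--Vaillancourt theorem give $\Vert R-r^w\Vert=\OO(\hbar\theta^{-M})$. Let $y$ be $a_\theta$ or $\partial^{L+1}a$, and let $y'=\partial^{L+1}p$. The trace norm of $y^w$ is $\OO(\hbar^{-n})$, so
\begin{equation}\label{eTr2}
\begin{aligned}
(2\pi\hbar)^n\tr(y^wR)&=\int\tr(y\,r)\,\dd w+\OO(\hbar\theta^{-M}),\\
(2\pi\hbar)^n\tr(y^wR\,y'^wR)&=\int\tr(y\,r\,y'r)\,\dd w+\OO(\hbar\theta^{-M}).
\end{aligned}
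\end{equation}
Now $r=r_0-\eps r_0(p_1)_\theta r_0+\OO(\hbar\theta^{-3})$. In both integrands the coefficient of $\eps$ is the trace of an odd matrix, so it vanishes. Hence \eqref{eTr2} remains true with $p$ and $a$ replaced by $p_0$ and $a_0$ on the right-hand side.

\emph{Differential equation.} Put $\Gamma(\theta)=(2\pi\hbar)^n\tr(a_\theta^wR)$. Translations of symbols are implemented by unitary operators, so $\Gamma$ does not change when $a$ and $p$ are translated together. Differentiating along $\partial$, we find
$$\tr\big((\partial a_\theta)^wR-a_\theta^wR\,(\partial p_\theta)^wR\big)=0.$$
Since $\partial_\theta y_\theta=-i\,\partial y_\theta+i\frac{(-i\theta)^L}{L!}\partial^{L+1}y$, it follows that
$$\Gamma'(\theta)=i\frac{(-i\theta)^L}{L!}(2\pi\hbar)^n\tr\big((\partial^{L+1}a)^wR-a_\theta^wR\,(\partial^{L+1}p)^wR\big).$$
By integration by parts, $\Gamma_0(\theta)=\int\tr((a_0)_\theta r_0)\,\dd w$ satisfies the corresponding equation for leading symbols. Take $L\geq\max(M,2)$. Then $\Gamma_0'=\OO(1)$, and \eqref{eTr2} gives $\Gamma'-\Gamma_0'=\OO(\hbar)$, uniformly in $\theta$ and $z$. At $\theta=\theta_0$ we also have $\Gamma_0=\OO(1)$ and $\Gamma-\Gamma_0=\OO(\hbar)$.

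Both functions are continuous at $\theta=0$, because $\im z>0$. Integrating from $\theta_0$ to $0$, we obtain $\Gamma_0(0)=\OO(1)$ and $\Gamma(0)-\Gamma_0(0)=\OO(\hbar)$, uniformly in $z$. These are the Stieltjes transforms of the two real measures of the statement. The lemma follows from the Stieltjes inversion formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} M. Assal, M. Dimassi and S. Fujii\'e, \emph{Semiclassical trace formula and spectral shift function for systems via a stationary approach}, arXiv:1702.07880.

\bibitem{Ch1} L. Charles, \emph{Landau levels on a compact manifold}, arXiv:2012.14190.

\bibitem{Ch2} L. Charles, \emph{On the spectrum of non degenerate magnetic Laplacian}, arXiv:2109.05508.

\bibitem{CV} L. Charles and S. V\~u Ng\d{o}c, \emph{Spectral asymptotics via the semiclassical Birkhoff normal form}, Duke Math. J. 143 (2008), 463--511.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{L'asymptotique de Weyl pour les bouteilles magn\'etiques}, Comm. Math. Phys. 105 (1986), 327--335.

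\bibitem{De} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Fed} B. Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, 1996.

\bibitem{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{HK} B. Helffer and Y. Kordyukov, \emph{Accurate semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator}, Ann. Henri Poincar\'e 16 (2015), 1651--1688.

\bibitem{HM} B. Helffer and A. Mohamed, \emph{Semiclassical analysis for the ground state energy of a Schr\"odinger operator with magnetic wells}, J. Funct. Anal. 138 (1996), 40--81.

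\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

\bibitem{Iv} V. Ivrii, \emph{Multidimensional magnetic Schr\"odinger operator. I. Full-rank case}, arXiv:math/0510327; see also \emph{Microlocal analysis, sharp spectral asymptotics and applications IV}, Springer, 2019.

\bibitem{JMP} A. Jensen, \'E. Mourre and P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.

\bibitem{Ko1} Y. Kordyukov, \emph{Semiclassical eigenvalue asymptotics for the Bochner Laplacian of a positive line bundle on a symplectic manifold}, arXiv:1908.01756.

\bibitem{Ko2} Y. Kordyukov, \emph{Semiclassical spectral analysis of the Bochner--Schr\"odinger operator on symplectic manifolds of bounded geometry}, arXiv:2012.14196.

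\bibitem{Ko3} Y. Kordyukov, \emph{Semiclassical asymptotic expansions for functions of the Bochner--Schr\"odinger operator}, arXiv:2205.09011.

\bibitem{LS} A. Laptev and Y. Safarov, \emph{Szeg\H{o} type limit theorems}, J. Funct. Anal. 138 (1996), 544--559.

\bibitem{Mo} L. Morin, \emph{A semiclassical Birkhoff normal form for symplectic magnetic wells}, arXiv:1907.03493.

\bibitem{RV} N. Raymond and S. V\~u Ng\d{o}c, \emph{Geometry and spectrum in 2D magnetic wells}, Ann. Inst. Fourier 65 (2015), 137--169.

\bibitem{SS} J. Sou\v{c}ek and V. Sou\v{c}ek, \emph{Morse--Sard theorem for real-analytic functions}, Comment. Math. Univ. Carolinae 13 (1972), 45--51.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
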